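\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cF{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}

\begin{document}

\title{An upper bound for the proportion of subcubes\\ that meet a set in exactly one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $A$ be a set of vertices of the hypercube $\{0,1\}^n$. Alon, Axenovich and Goldwasser conjectured that, as $n\to\infty$, the proportion of $d$-dimensional subcubes containing exactly one point of $A$ is at most $1/e+o_d(1)$. The best known upper bound, $0.60254$, comes from a flag algebra computation. We show that the proportion is less than $0.55$, for every $A$, as soon as $d$ and $n-d$ are large. The conjecture itself remains open. The proof combines a martingale with a second moment argument for random slices, and can be checked by hand.
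\end{abstract}

\noindent\textit{MSC codes:} 05D05, 05D40, 60C05

\section{Introduction}

Let $Q_n=\{0,1\}^n$, which we identify with $\F_2^n$. For $A\subset Q_n$, consider the proportion of $d$-dimensional subcubes of $Q_n$ that contain exactly one point of $A$. Let $\lambda(n,d,1)$ be its maximum over all $A$. This is non-increasing in $n$, and its limit is denoted by $\lambda(d,1)$.

The starting point is the following

\begin{thm}[Goldwasser \& Hansen, \cite{GH}; Alon, Axenovich \& Goldwasser, \cite{AAG}]
For $d\geq 6$,
\[(1-2^{-d})^{2^d-1}\leq\lambda(d,1)\leq\lambda(d+2,d,1)=\frac34.\]
\label{thm_AAG}
\end{thm}

The lower bound comes from a random set of density $2^{-d}$. The conjecture put forward in \cite{AAG} is that it is asymptotically sharp:
\begin{equation}
\lim_{d\to\infty}\lambda(d,1)=\frac1e.
\label{conj}
\end{equation}
This is a hypercube counterpart of the edge-statistics conjecture for graphs, which was proved in \cite{KST,FS,MMNT}.

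For $k\leq d$, we have
\begin{equation}
\lambda(n,d,1)\leq\lambda(n-d+k,k,1).
\label{projection}
\end{equation}
Indeed, choose $d-k$ of the free coordinates first, and project $A$ along them. A subcube with exactly one point of $A$ becomes a $k$-dimensional subcube with exactly one point of the projection. Thus $\lambda(d,1)$ is non-increasing in $d$. The smallest upper bound for large $d$ that we know of is the last one in

\begin{thm}[Baber, reported in \cite{AAG}]
\[\lambda(2,1)\leq 0.68572,\qquad \lambda(3,1)\leq 0.61005,\qquad \lambda(4,1)\leq 0.60254.\]
\end{thm}

These bounds were obtained by flag algebras \cite{Razborov,Baber}. The variant with arbitrary affine subspaces in place of subcubes, introduced by Xu \cite{Xu}, has recently been solved:

\begin{thm}[Chao, Xu \& Zakharov, \cite{CXZ}]
The largest proportion of $d$-dimensional affine subspaces of $\F_2^n$ that meet a set in exactly one point tends to $(1-2^{-d})^{2^d-1}$ as $n\to\infty$.
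\end{thm}

Their proof applies the Gowers--Cauchy--Schwarz inequality. It depends on the fact that the two halves of a random affine subspace are essentially independent once their common direction is known. The two halves of a subcube are adjacent, so that argument does not carry over, and (\ref{conj}) is left open in \cite{CXZ}.

We prove a bound which holds for every distribution of the directions.

\begin{thm}
There is an absolute constant $C$ with the following property. Let $A\subset\F_2^n$ and let $\nu$ be a probability distribution on $\F_2^n$. Choose $x\in\F_2^n$ uniformly and $h_1,\dots,h_d$ according to $\nu$, all independently. Then
\[\P\left(x+\sum_{i=1}^d\omega_ih_i\in A\ \text{ for exactly one }\omega\in Q_d\right)\leq\frac{2}{3.639}+\frac Cd.\]
\label{main}
\end{thm}

Note that $2/3.639<0.5497$. For subcubes, this gives the following

\begin{Cor}
We have $\lim_{d\to\infty}\lambda(d,1)<0.5497$. Moreover, there is a constant $d_0$ such that
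\[\lambda(n,d,1)<0.55\qquad\text{whenever}\quad d\geq d_0\quad\text{and}\quad n-d\geq d_0.\]
\label{cor_cubes}
\end{Cor}

\begin{proof}
Let $\nu$ be uniform on the standard basis. For fixed $d$, the $h_i$ are distinct with probability tending to $1$ as $n\to\infty$, and conditionally on this they give a uniformly random subcube. So $\lambda(d,1)\leq 2/3.639+C/d$.

Now fix $k$ and $N$ with $\lambda(N,k,1)<0.55$. If $d\geq k$ and $n-d\geq N-k$, then (\ref{projection}) gives $\lambda(n,d,1)\leq\lambda(N,k,1)$.
\end{proof}

By Theorem \ref{thm_AAG}, a condition on $n-d$ is necessary. Corollary \ref{cor_cubes} does not settle (\ref{conj}): it narrows the range for the limit from $[1/e,\,0.60254]$ to $[1/e,\,0.5497]$.

Here is an outline of the proof of Theorem \ref{main}. Call a cube empty if it misses $A$. A $d$-cube with exactly one point of $A$ consists of an empty $(d-1)$-cube and a neighboring $(d-1)$-cube with one point. So we need to bound the probability that a cube is empty while its neighbor is not.

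If we grow a cube one direction at a time, every nonempty neighbor is a chance to fail. Hence empty cubes with many nonempty neighbors are rare. They are rarer still if the neighbors contain several points, or if different neighbors have their points in nearly the same position. We make this precise in Section \ref{section_weight}.

In Section \ref{section_slices}, we view an empty cube and two of its neighbors as three quarters of a $(d+1)$-cube, and slice that cube along two other random coordinates. This shows that the two costly situations above cannot both be avoided.

\section{Proof of a weighted bound for empty cubes}
\label{section_weight}

We may assume that $d\geq2$, and we put $m=d-1$. All implied constants are absolute. We write $[P]$ for the indicator of a statement or event $P$.

For $y,y'\in Q_N$, let $\delta(y,y')$ be the proportion of coordinates in which they differ. When $Y=\{y\}$ and $Y'=\{y'\}$, we also write $\delta(Y,Y')$ for it. The \emph{spread} $s(Y)$ of a set $Y\subset Q_N$ is the proportion of coordinates that take both values on $Y$. Thus $s(Y)=0$ if $|Y|\leq1$, and $s(\{y,y'\})=\delta(y,y')$.

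Take one more independent direction $h_{d+1}$ with law $\nu$, and for $0\leq j\leq m+2$ let
\[X_j=\left\{\omega\in Q_j:\ x+\sum_{i\leq j}\omega_ih_i\in A\right\}.\]
Permuting the $h_i$, or replacing $x$ by $x+h_i$, does not change the joint law of $x$ and the $h_i$. In particular, the law of $X_j$ is invariant under all automorphisms of $Q_j$.

Let $\cF$ be the $\sigma$-algebra generated by $x,h_1,\dots,h_m$, and let $E$ be the event $X_m=\emptyset$. Consider the two neighbors
\[Y=\{\omega\in Q_m:(\omega,1,0)\in X_{m+2}\},\qquad Y'=\{\omega\in Q_m:(\omega,0,1)\in X_{m+2}\}.\]
Given $\cF$, these are independent and identically distributed. By the symmetry between the two halves of $Q_d$,
\begin{equation}
\P(|X_d|=1)=2\,\P(E\text{ and }|Y|=1).
\label{halves}
\end{equation}

For a face $F$ of $Q_m$, put $\eta(F)=\P(Y\cap F\neq\emptyset\mid\cF)$. Let
\[Q_m\supset F_1\supset\dots\supset F_m\]
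be a uniformly random flag of faces, where $F_i$ has codimension $i$. In other words, we fix the coordinates in a random order, to random values. Let $\E_F$ denote the average over the flag alone.

The first lemma is a form of Knuth's estimator for the size of a search tree \cite{Knuth}. Averaging such a weight over a random order is the idea behind the coding lemma of Paturi, Pudl\'ak and Zane \cite{PPZ}, which Scheder and Tan \cite{ST} used to bound the boundaries of subsets of the hypercube.

\begin{Lem}
Almost surely on $E$, we have $\eta(F)<1$ for all proper faces $F$. The weight
\[W=\E_F\prod_{i=1}^m\frac1{1-\eta(F_i)},\]
defined on $E$, satisfies $\E\big([E]\,W\big)\leq1$.
\label{weight}
\end{Lem}

\begin{proof}
Consider first the flag formed by the faces $G_j=Q_j\times\{0\}^{m-j}$, for $0\leq j<m$. The number $\eta(G_j)$ depends only on $x,h_1,\dots,h_j$. Since $h_{j+1}$ and $h_{m+1}$ have the same law,
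\[\P(X_{j+1}=\emptyset\mid x,h_1,\dots,h_j)=[X_j=\emptyset]\,\big(1-\eta(G_j)\big).\]
Hence $\eta(G_j)<1$ almost surely when $X_{j+1}=\emptyset$. Define
\[M_j=\prod_{l<j}\frac1{1-\eta(G_l)}\quad\text{if }X_j=\emptyset,\qquad M_j=0\quad\text{otherwise}.\]
Then $\E(M_{j+1}\mid x,h_1,\dots,h_j)\leq M_j$, so $\E M_m\leq\E M_0\leq1$.

Every other flag is the image of this one under an automorphism of $Q_m$. That automorphism is induced by a change of $x,h_1,\dots,h_m$ which preserves their law and the event $E$. So the same conclusions hold for each flag, and we average over the flags.
\end{proof}

We will use two second moment inequalities. The second is the computation behind Plotkin's bound \cite{Plotkin}.

\begin{Lem}
For each nonempty $T\subset Q_m$, fix a point $z(T)\in T$.
\begin{itemize}
\item[a)] For any real function $t$ on subsets of $Q_m$, we have $\E\big(t(Y)t(Y')\mid\cF\big)\geq0$.
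\item[b)] For any family $\mathcal C$ of nonempty subsets of $Q_m$,
\[\E\Big([Y,Y'\in\mathcal C]\,\big(\tfrac12-\delta(z(Y),z(Y'))\big)\ \Big|\ \cF\Big)\geq0.\]
\end{itemize}
\label{squares}
\end{Lem}

\begin{proof}
The expression in a) equals $\E(t(Y)\mid\cF)^2$. For b), write
\[\frac12-\delta(z,z')=\frac1{2m}\sum_{k=1}^m(-1)^{z_k}(-1)^{z'_k}\]
and apply a) to each term.
\end{proof}

Next we bound $W$ from below by an expression that involves only two neighbors. Put
\[b(\emptyset)=0,\qquad b(T)=\frac38+s(T)\quad(T\neq\emptyset),\qquad
\Delta(\delta)=\frac{13.75\,(\delta-1/2)^2}{2+3\delta}.\]
For two subsets $T,T'$ of a cube of any dimension, define
\[B(T,T')=1+\frac{b(T)+b(T')}2+1.888\,[T,T'\neq\emptyset]+\Delta(\delta(T,T'))\,[\,|T|=|T'|=1\,].\]

\begin{Lem}
Almost surely on $E$,
\[W\geq\E\big(B(Y,Y')\mid\cF\big)-O(1/m).\]
\label{quadratic}
\end{Lem}

\begin{proof}
Write $\eta_i=\eta(F_i)$ and $\rho_i=\P(Y\neq\emptyset,\ z(Y)\in F_i\mid\cF)$, so that $0\leq\rho_i\leq\eta_i<1$. All partial derivatives of $\prod_i(1-u_i)^{-1}$ are at least $1$ on $[0,1)^m$. Therefore
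\begin{equation}
\prod_{i=1}^m\frac1{1-\eta_i}\geq\sum_{i=1}^m(\eta_i-\rho_i)+\prod_{i=1}^m\frac1{1-\rho_i}.
\label{two_parts}
\end{equation}

We begin with the sum. A given point lies in $F_i$ with probability $2^{-i}$. If the first coordinate to be fixed takes both values on a set $T$, then $T$ has at least two distinct projections to the $i$ fixed coordinates. So a nonempty $T$ meets $F_i$ with probability at least $2^{-i}(1+s(T))$, and
\begin{equation}
\E_F\sum_{i=1}^m(\eta_i-\rho_i)\geq(1-2^{-m})\,\E(s(Y)\mid\cF).
\label{spread_part}
\end{equation}

The product in (\ref{two_parts}) telescopes:
\[\prod_{i=1}^m\frac1{1-\rho_i}=1+\sum_{i=1}^m\rho_i\prod_{j=1}^i\frac1{1-\rho_j}.\]
The function $\prod_{j\leq i}(1-u_j)^{-1}$ is convex, because its logarithm is. Its tangent plane at the point $(1/3,1/6,\dots,1/6)$ gives
\[\prod_{j=1}^i\frac1{1-\rho_j}\geq\frac32\left(\frac65\right)^{i-1}\left(\frac12-\frac{i-1}5+\frac32\rho_1+\frac65\sum_{j=2}^i\rho_j\right).\]

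When $Y$ and $Y'$ are nonempty, let $r=1-\delta(z(Y),z(Y'))$. The points $z(Y)$ and $z(Y')$ agree in $j$ distinct random coordinates with probability $r^j+O(j^2/m)$. Hence, for $j\leq i$,
\[\E_F\,\rho_i=2^{-i}\,\P(Y\neq\emptyset\mid\cF),\qquad
\E_F\,\rho_i\rho_j=2^{-i}\Big(\E\big([Y,Y'\neq\emptyset]\,r^j\mid\cF\big)+O(j^2/m)\Big).\]
The $i$-th term now carries the factor $\frac34(\frac35)^{i-1}$. So the errors add up to $O(1/m)$, and we may extend the sum to all $i\geq1$ at the same cost. We have
\begin{align*}
\sum_{i\geq1}\frac34\left(\frac35\right)^{i-1}\left(\frac12-\frac{i-1}5\right)&=\frac38,\\
\sum_{i\geq1}\frac34\left(\frac35\right)^{i-1}\left(\frac32r+\frac65\sum_{j=2}^ir^j\right)&=\frac{9r}{16}+\frac{45r}{4(5-3r)}=:K(r).
\end{align*}
Together with (\ref{two_parts}) and (\ref{spread_part}), this yields
\[W\geq1+\E(b(Y)\mid\cF)+\E\big([Y,Y'\neq\emptyset]\,K(r)\mid\cF\big)-O(1/m).\]

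Finally, we have the identity
\[K(r)=\frac{423}{224}+K'(1/2)\left(r-\frac12\right)+\frac{675}{49}\cdot\frac{(r-1/2)^2}{5-3r}.\]
The first term exceeds $1.888$. Since $K'(1/2)>0$, the second term makes a nonnegative contribution by Lemma \ref{squares}b). The third term is at least $\Delta(1-r)\geq0$, and we discard it unless $|Y|=|Y'|=1$.
\end{proof}

\section{Proof of the upper bound}
\label{section_slices}

We now subtract from $B$ the quantity that we want to estimate, together with two of the nonnegative expressions from Lemma \ref{squares}. Define
\[t(T)=\begin{cases}
1&\text{if }T=\emptyset,\\
-0.632&\text{if }|T|=1,\\
-1.09-0.79\,s(T)&\text{if }|T|=2,\\
1.18+0.5\,s(T)&\text{if }|T|\geq3,
\end{cases}\]
and
\begin{multline*}
H(T,T')=B(T,T')-\frac{3.639}2\big([\,|T|=1\,]+[\,|T'|=1\,]\big)\\
-t(T)t(T')-0.98\left(\tfrac12-\delta(T,T')\right)[\,|T|=|T'|=1\,].
\end{multline*}
The function $H$ is symmetric. To describe it, put
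\[g(\delta)=1.266-0.98\,\delta-\Delta(\delta)\]
and
\[w_0(T)=\begin{cases}4.55+2.58\,s(T)&\text{if }|T|=2,\\0&\text{otherwise,}\end{cases}
\qquad
w_1(T)=\begin{cases}0&\text{if }|T|\leq1,\\3/2&\text{if }|T|=2,\\6\,s(T)&\text{if }|T|\geq3.\end{cases}\]
All decimals in this section are exact.

\begin{Lem}
Let $T$ and $T'$ be subsets of a cube.
\begin{itemize}
\item[a)] If $|T|=|T'|=1$, then $H(T,T')\geq-g(\delta(T,T'))$.
\item[b)] If $|T|\geq2$ and $|T'|=j\in\{0,1\}$, then $2H(T,T')\geq w_j(T)$.
\item[c)] If $|T|+|T'|\leq1$, or if $|T|,|T'|\geq2$, then $H(T,T')\geq0$.
\end{itemize}
\label{table}
\end{Lem}

\begin{proof}
In case a), we have $H=-1.265424+0.98\,\delta+\Delta(\delta)$.

In case b), write $s=s(T)$. Then $2H=2.375+s-2t(T)$ for $j=0$, and $2H=2.887+s+1.264\,t(T)$ for $j=1$. Substituting $t(T)$ gives the following values of $2H$:
\[\begin{array}{c|cc}
&j=0&j=1\\ \hline
|T|=2&4.555+2.58\,s&1.50924+0.00144\,s\\
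|T|\geq3&0.015&4.37852+1.632\,s
\end{array}\]
The last entry is at least $6s$, since $s\leq1$.

If $|T|+|T'|\leq1$, then $H=0$. If $|T|,|T'|\geq2$, then
\[H=3.263+\frac{s(T)+s(T')}2-t(T)t(T').\]
This is nonnegative because $t(T)^2\leq3.263+s(T)$ whenever $|T|\geq2$. By convexity, it suffices to check that inequality at $s(T)=0$ and $s(T)=1$.
\end{proof}

\begin{Lem}
For $0\leq\delta\leq1$,
\begin{itemize}
\item[a)] $g(\delta)\leq3\delta$;
\item[b)] $g(\delta)\leq2.3-2.62\,\delta$;
\item[c)] $2\delta^2g(\delta)\leq(4.55+2.58\,\delta)(1-\delta)^2$.
\end{itemize}
\label{one_variable}
\end{Lem}

\begin{proof}
We have
\begin{align*}
(2+3\delta)\big(3\delta-g(\delta)\big)&=25.69\,\delta^2-9.588\,\delta+0.9055,\\
(2+3\delta)\big(2.3-2.62\,\delta-g(\delta)\big)&=8.83\,\delta^2-13.928\,\delta+5.5055.
\end{align*}
Both discriminants are negative, because
\[9.588^2<92<4\cdot25.69\cdot0.9055,\qquad13.928^2<194<4\cdot8.83\cdot5.5055.\]
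This proves a) and b). For c), put $u=\delta-0.8$. Then
\begin{align*}
(4.55+2.58\,\delta)(1-\delta)^2-2\delta^2(2.3-2.62\,\delta)
&=(7.82\,\delta+7.302)u^2+0.1584\,u+0.00344\\
&\geq7u^2+0.1584\,u+0.00344>0,
\end{align*}
and c) follows from b).
\end{proof}

Only pairs of singletons can make $H$ negative. The next lemma shows that, when an arbitrary set is sliced at random, the other pairs compensate for them. A \emph{random slice} of $X\subset Q_N$ is the set $\{\omega\in X:\omega_k=c\}$, where $(k,c)$ is uniform in $\{1,\dots,N\}\times\{0,1\}$. Reducing to such an inequality by subtracting squares is the scheme of the flag algebra method \cite{Razborov,Baber}, although here the dimension $N$ is unbounded.

\begin{Lem}
Let $X\subset Q_N$ be any set, and let $S,S'$ be independent random slices of $X$. Then
\[\E\big([S\cap S'=\emptyset]\,H(S,S')\big)\geq0.\]
\label{slicing}
\end{Lem}

\begin{proof}
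The sets $S$ and $X\setminus S$ have the same law. Put
\[p_\emptyset=\P(S=\emptyset),\qquad p_y=\P(S=\{y\}),\qquad\sigma(T)=\sum_{y\in T}p_y.\]
By Lemma \ref{table}, it suffices to prove that $L\leq R$, where
\[L=\sum_{y\neq y'}p_yp_{y'}\,g(\delta(y,y')),\qquad
R=\E\big(w_0(S)\,p_\emptyset+w_1(S)\,\sigma(X\setminus S)\big).\]
The sum defining $L$ runs over ordered pairs of points of $X$. If $|X|\leq1$, then $L=0\leq R$.

\medskip
\emph{Suppose that $|X|=2$.} Let $\delta=s(X)$ be the distance between its points. Both points have $p_y=\delta/2$, while $\P(S=X)=p_\emptyset=(1-\delta)/2$. By Lemma \ref{one_variable}c),
\[L=\frac{\delta^2g(\delta)}2\leq\frac{(4.55+2.58\,\delta)(1-\delta)^2}4=R.\]

\medskip
From now on $|X|\geq3$. Then $2p_y$ is the proportion of coordinates that separate $y$ from all the other points of $X$. These sets of coordinates are disjoint for different $y$. In particular, $\sigma:=\sigma(X)\leq1/2$.

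\medskip
\emph{Suppose that $|X|=3$.} Every coordinate either is constant on $X$ or separates one point from the other two. Hence
\[\sigma=\frac12-p_\emptyset,\qquad\delta(y,y')=2(p_y+p_{y'}).\]
Let $e_2$ and $e_3$ be the elementary symmetric functions of degrees $2$ and $3$ in the three numbers $p_y$. They satisfy $9e_3\leq\sigma e_2$ and $3e_2\leq\sigma^2$. We have
\[\sum_{y\neq y'}p_yp_{y'}=2e_2,\qquad
\sum_{y\neq y'}p_yp_{y'}\,\delta(y,y')=4(\sigma e_2-3e_3)\geq\frac83\sigma e_2.\]
So Lemma \ref{one_variable}b) gives
\[L\leq2e_2\left(2.3-2.62\cdot\frac43\sigma\right)\leq\frac23\sigma^2\,(0.56+3.5\,p_\emptyset).\]
On the other hand, $S=X\setminus\{y\}$ with probability $p_y$, and therefore
\[R\geq\sum_yp_y\left(4.55\,p_\emptyset+\frac32p_y\right)\geq4.55\,\sigma p_\emptyset+\frac12\sigma^2\geq L.\]

\medskip
\emph{Suppose that $|X|\geq4$.} Since $\delta(y,y')=2\,\P(y\in S,\ y'\notin S)$, Lemma \ref{one_variable}a) gives
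\[L\leq6\,\E\big(\sigma(S)\,\sigma(X\setminus S)\big).\]
By the symmetry between $S$ and $X\setminus S$, it is enough to show that
\begin{equation}
12\,\sigma(T)\sigma(T')\leq w_1(T)\sigma(T')+w_1(T')\sigma(T)
\label{partition}
\end{equation}
for every $T\subset X$, where $T'=X\setminus T$.

Assume that one of the two sets, say $T$, has at least three points. A coordinate that separates a point of $T$ from the rest of $X$ takes both values on $T$. Hence $s(T)\geq2\sigma(T)$, so $w_1(T)\geq12\,\sigma(T)$, and (\ref{partition}) follows.

Otherwise $|T|=|T'|=2$, and
\[12\,\sigma(T)\sigma(T')\leq3\sigma^2\leq\frac32\sigma,\]
which is again (\ref{partition}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{weight} and \ref{quadratic},
\[1\geq\E\big([E]\,B(Y,Y')\big)-O(1/m).\]
The event $E$ belongs to $\cF$. We may therefore apply Lemma \ref{squares}a) to the function $t$, and Lemma \ref{squares}b) to the family of singletons. With (\ref{halves}), this gives
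\begin{equation}
1\geq\frac{3.639}2\,\P(|X_d|=1)+\E\big([E]\,H(Y,Y')\big)-O(1/m).
\label{almost}
\end{equation}

Consider the slices
\[S=\{\omega\in X_{m+2}:\omega_{m+2}=0\},\qquad S'=\{\omega\in X_{m+2}:\omega_{m+1}=0\}.\]
The event $E$ says exactly that $S\cap S'=\emptyset$. When it occurs, $S=Y\times\{(1,0)\}$ and $S'=Y'\times\{(0,1)\}$. Passing from $Y,Y'$ to $S,S'$ then preserves cardinalities, and changes spreads and distances by $O(1/m)$. The function $H$ is bounded, and for fixed cardinalities it is Lipschitz in the spreads and the distance, with absolute constants. Hence
\[\E\big([E]\,H(Y,Y')\big)=\E\big([S\cap S'=\emptyset]\,H(S,S')\big)+O(1/m).\]

Both $H$ and the law of $X_{m+2}$ are invariant under the automorphisms of $Q_{m+2}$. So the last expectation does not change if $S$ and $S'$ are replaced by random slices of $X_{m+2}$ along two distinct coordinates. Two independent random slices use the same coordinate with probability $1/(m+2)$, so we may also take the slices to be independent, at a further cost of $O(1/m)$. Lemma \ref{slicing}, applied to each value of $X_{m+2}$, now yields
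\[\E\big([E]\,H(Y,Y')\big)\geq-O(1/m).\]
Substituting this into (\ref{almost}), we conclude that
\[\P(|X_d|=1)\leq\frac2{3.639}+O(1/d).\qedhere\]
\end{proof}

\end{document}
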